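\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kc}{\mathfrak c}
\newcommand{\km}{\mathfrak m}
\newcommand{\kn}{\mathfrak n}
\newcommand{\CO}{\mathcal O}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}

\title{Regularity of the invariant $\mathcal D$-modules of a reductive linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a representation of a connected reductive group, consider the systems formed by the vector fields of the action and by an ideal of finite codimension of invariant operators with constant coefficients. Laurent proved that they are regular holonomic for symmetric pairs. We prove that, for an arbitrary representation, they are all regular holonomic if and only if the system with eigenvalue zero is holonomic. Invariance may be replaced by any finite dimensional type. As a consequence, all admissible modules are regular holonomic exactly when there are finitely many nilpotent orbits.
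\end{abstract}

\maketitle

\section*{Introduction}

Let a connected complex reductive group $G$ act linearly on a vector space $V$, and let $S=S(V)^G$ be the ring of invariant differential operators with constant coefficients. An ideal $F$ of finite codimension in $S$ and the vector fields of the action define a $\mathcal D$-module $M_F$, whose solutions are the invariant generalized eigenfunctions. For the adjoint representation, Hotta and Kashiwara \cite{HK} showed that the eigenfunction systems are regular holonomic on the complex manifold $V$. Sekiguchi \cite{Se} conjectured the same for symmetric pairs, and Laurent \cite[Theorem 2.2.1]{La} proved it for every $F$. His proof uses $\mathfrak{sl}_2$-triples and the weights of the Euler vector field on slices to nilpotent orbits.

These modules have since been studied on other representations. Bellamy, Nevins and Stafford \cite[Corollary 5.11]{BNS} prove that they are holonomic, together with all admissible modules, when $V$ is polar and \emph{visible}, that is, has finitely many nilpotent orbits. If $V$ is visible and the eigenvalue is zero, regularity is classical: the module is homogeneous, and the Fourier transformation preserves regularity of homogeneous modules \cite{Br,Ho}. This argument fails for other eigenvalues, since the Fourier transform of a regular module may be irregular even at finite distance \cite{IT}. For the analogous systems on symmetric and spherical homogeneous spaces, regularity is due to Ginzburg \cite{Gi2} and Li \cite{Li}.

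We show that Laurent's theorem holds for any representation under a single hypothesis, which is also necessary. Let $S_+$ be the augmentation ideal of $S$. \emph{If $M_{S_+}$ is holonomic, then $M_F$ is regular holonomic for every $F$} (theorem \ref{thm:main}). We do not assume that $V$ is polar, stable or visible, and the equations of invariance may be replaced by any two-sided ideal of finite codimension of $U(\g)$. It follows that the representations on which all admissible modules are regular holonomic are precisely the visible ones (corollary \ref{cor:visible}). They include the representations attached by Vinberg \cite{Vi} to periodic gradings of any order; symmetric pairs are the case of order two.

Two natural strengthenings are false. The group has to be reductive, and holonomicity of one module $M_F$ with nonzero eigenvalue does not imply its regularity. When $M_{S_+}$ is not holonomic, we do not determine which individual modules $M_F$ are regular.

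The first section deals with the Fourier transforms of these modules. We realize the module defined by the group action as a direct summand of a regular holonomic module in twice as many variables. This allows us to compute the characteristic variety of its quotient by any ideal of invariant functions, and to show that such a quotient is regular whenever it is holonomic. Neither result needs a finiteness assumption on the orbits.

The second section contains the main theorem. A Poisson bracket argument shows that the invariant operators form a finite bimodule over $\C[V]^G$ and $S$, modulo the equations of the action. For visible polar representations this would also follow from the conjecture of \cite{BLLT}, which we do not use. As in \cite{La}, regularity is then obtained from the Euler vector field. Here it gives a Fuchsian system, and the classical normal form of such systems reduces the problem to the eigenvalue zero.

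\section{Equivariant $\mathcal D$-modules and invariant ideals}\label{sec:one}

\subsection{A regular holonomic kernel}

In this section all $\mathcal D$-modules are algebraic, and regularity includes regularity at infinity. On an affine variety we identify a module with its global sections. Regular holonomic modules are stable under subquotients, extensions, direct and inverse images and local cohomology \cite[Chapter 6]{HTT}.

Let $G$ be a connected reductive group with Lie algebra $\g$, and let $X$ be a finite dimensional rational $G$-module. Let $D$ be the ring of differential operators on $X$ with polynomial coefficients, and $D(k)$ the space of operators of order at most $k$. The action defines a morphism $\tau:U(\g)\to D$ by
$$\tau(a)f(x)=\frac{d}{dt}f(e^{-ta}x)|_{t=0}\qquad(a\in\g).$$
Fix a maximal two-sided ideal $J$ of finite codimension in $U(\g)$. We set
$$S=\C[X]^G,\qquad N=D/D\tau(J),\qquad W=\tau(U(\g))u,$$
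where $u$ is the class of $1$ in $N$. The space $W$ is finite dimensional. Right multiplication by $S$ makes $N$ a finitely generated module over the noetherian ring $D\otimes S$, in which $S$ is central.

We write $(x,y)$ for a point of $X\times X$. A $D_{X\times X}$-module will be viewed as a $D\otimes S$-module, with $D$ acting in the variable $x$ and $f\in S$ acting by multiplication by $f(y)$.

\begin{lemm}\label{lem:kernel}
There is a regular holonomic $D_{X\times X}$-module $K$ which contains $N$ as a $D\otimes S$-submodule and is generated by $u$. Moreover, there is a $D\otimes S$-linear retraction $r:K\to N$ such that
$$r\big(D_{X\times X}(k)\,W\big)=D(k)\,W\qquad\text{for all }k.$$
\end{lemm}

\begin{proof}
After a finite covering, $G$ is the product of a torus and a simply connected semisimple group. The simple $U(\g)/J$-module is then the tensor product of an irreducible rational $G$-module by a character $\chi$ of $\g$. For $a\in\g$, let $\rho(a)$ be the vector field on $G$ given by $\rho(a)\phi(\gamma)=\frac d{dt}\phi(e^{-ta}\gamma)|_{t=0}$. Denote by $\C[G]_\chi$ the space $\C[G]$ with the action $\rho+\chi$ of $\g$. By the algebraic Peter--Weyl theorem, the left module $U(\g)/J$ is a direct summand of $\C[G]_\chi$.

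The operators $\rho(a)+\chi(a)$ define a connection of rank one on $G$. It is regular, being the inverse image of a logarithmic connection on the torus $G/[G,G]$. Pull it back to $G\times X$, and let $\CB$ be its direct image under the closed embedding $(\gamma,x)\mapsto(\gamma,x,\gamma^{-1}x)$. Then $\CB$ is regular holonomic. It is free over $D\otimes\C[G]$ on the generator $\delta=\delta(y-\gamma^{-1}x)$, which satisfies
$$(\rho(a)+\tau(a))\delta=\chi(a)\delta,\qquad y\delta=\gamma^{-1}x\,\delta,\qquad \partial_y\delta=-{}^t\gamma\,\partial_x\delta .$$
The first relation gives
$$\CB/\rho(\g)\CB=D\otimes_{U(\g)}\C[G]_\chi .$$
Since $G$ is affine and has a bi-invariant volume form, the left side is the top cohomology of the relative de Rham complex of $\CB$ along $G$. It is therefore a regular holonomic $D_{X\times X}$-module.

By the second relation, $f(y)\delta=f(x)\delta$ for $f\in S$. Thus $N=D\otimes_{U(\g)}U(\g)/J$ is a direct summand of this module over $D\otimes S$. Let $K$ be the $D_{X\times X}$-submodule generated by $u$, and $r$ the restriction of the projection onto $N$. The last two relations show that an operator of order at most $k$ in $(x,y)$ sends $\C[G]\delta$ into $(D(k)\otimes\C[G])\delta$. This gives $r(D_{X\times X}(k)W)\subset D(k)W$, and the other inclusion is clear.
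\end{proof}

Note that $f(x)u=f(y)u$ in $K$ for all $f\in S$. In particular, $K$ is supported on the set where $f(x)=f(y)$ for all $f\in S$.

\begin{lemm}\label{lem:AR}
Let $I$ be an ideal of $S$, and let $H$ be a $D\otimes S$-subquotient of $N^a$ annihilated by a power of $I$. Then $\Ch(H)\subset\Ch(N/NI)$.
\end{lemm}

\begin{proof}
Write $H=H_1/H_2$ with $H_2\subset H_1\subset N^a$. The Artin--Rees lemma, valid for an ideal with central generators, gives $H_1\cap N^aI^k\subset H_2$ for large $k$. So $H$ is a subquotient of $(N/NI^k)^a$. Finally, each $NI^j/NI^{j+1}$ is a quotient of a finite sum of copies of $N/NI$.
\end{proof}

\subsection{Characteristic variety of a quotient}

We shall use the following result of Ginzburg \cite[\S\S2, 3 and 5]{Gi1}; see also the introduction of \cite{Ma}. Let $g$ be a function on a smooth variety $Y$, and let $\CP$ be a regular holonomic module on which $g$ acts bijectively. Suppose that a section $v$ generates $\CP$ outside $g^{-1}(0)$. Then
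$$\CQ=D_Y[s]\,g^sv\,/\,D_Y[s]\,g^{s+1}v$$
is a holonomic $D_Y$-module. Let $\Lambda^\sharp\subset T^*Y\times\C$ be the closure of the set of points $(z,\zeta+s\,dg/g,s)$ with $(z,\zeta)\in\Ch(\CP)$, $g(z)\ne0$ and $s\in\C$. Then $\Ch(\CP)$ is the trace of $\Lambda^\sharp$ on $\{s=0\}$, and $\Ch(\CQ)$ is the projection of its trace on $\{g=0\}$. In particular,
\begin{equation}\label{eq:ginz}
\Ch(\CP)\cap\{g=0\}\subset\Ch(\CQ).
\end{equation}

\begin{theo}\label{thm:char}
Let $I$ be an ideal of $S$ and $Z\subset X$ its zero set. Then
$$\Ch(N/NI)=\Ch(N)\cap T^*X|_Z .$$
\end{theo}

\begin{proof}
The left side is clearly contained in the right side, and we may assume $I\neq0$. Let $q\in\Ch(N)$ lie over a point of $Z$. Let $N'$ and $K'$ be the quotients of $N$ and $K$ by their $I$-power torsion. By lemma \ref{lem:AR}, the characteristic variety of the torsion submodule of $N$ is contained in $\Ch(N/NI)$. We may therefore assume that $q\in\Ch(N')$.

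Give $N'$ and $K'$ the good filtrations generated by $W$. By lemma \ref{lem:kernel}, $r$ induces a surjection $\gr K'\to\gr N'$ which is linear over the functions on the first factor of $T^*X\times T^*X$. The fibre of $\gr N'$ at $q$ is not zero, so the restriction of $\gr K'$ to $\{q\}\times T^*X$ is not zero. Hence $\Ch(K')$ contains a point $(q,q')$. In view of the support of $K$, the covector $q'$ lies over a point $y_0$ of $Z$.

By Hironaka's theorem there is a projective morphism $p:T\to X$, with $T$ smooth and irreducible, which is an isomorphism over $X-Z$ and such that the ideal $I\CO_T$ is invertible. Let $\CP$ be the direct image of $K|_{X\times(X-Z)}$ under the affine open embedding into $X\times T$. It is regular holonomic. The module $H^0(\mathrm{id}\times p)_+\CP$ is the direct image of $K|_{X\times(X-Z)}$ in $X\times X$, so it contains $K'$. Kashiwara's bound for the characteristic variety of a projective direct image \cite[Theorem 4.2]{Ka} shows that $\Ch(\CP)$ contains a point $(q,q'')$, where $q''$ is the pull-back of $q'$ at some $t_0\in p^{-1}(y_0)$.

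Choose an affine neighborhood $T_0$ of $t_0$ on which $I\CO_T$ is generated by a function $g$. On $X\times T_0$, form the module $\CQ$ attached to $\CP$, $g$ and the section $u$. As $g(t_0)=0$, the inclusion \eqref{eq:ginz} gives $(q,q'')\in\Ch(\CQ)$.

The module $\CQ$ is generated by finitely many of the classes of $s^kg^su$. These classes are annihilated by $\tau(J)$, because $g$ does not depend on $x$. They are also annihilated by $f(x)$ for $f\in I$, because
$$f(x)\,g^su=f(p(t))\,g^su\in\CO_{T_0}\,g^{s+1}u .$$
Thus $\CQ$ is a quotient of a finite sum of copies of $(N/NI)\boxtimes D_{T_0}$. It follows that $q\in\Ch(N/NI)$.
\end{proof}

\subsection{Regularity of a holonomic quotient}

\begin{lemm}\label{lem:sub}
Let $H$ be a regular holonomic $D_{X\times X}$-module. Every holonomic $D$-submodule $L$ of $H$ is regular.
\end{lemm}

\begin{proof}
We may assume that $L$ generates $H$. As a $D$-module, $H$ is then a sum of quotients of $L$, hence a union of modules of finite length. So each composition factor $H_j$ of the $D_{X\times X}$-module $H$ contains a simple holonomic $D$-submodule $L_j$, and is a quotient of $L_j\boxtimes D$. Since $\operatorname{End}_D(L_j)=\C$, we get $H_j=L_j\boxtimes L_j'$ for some nonzero coherent module $L'_j$. The module $L_j'$ is holonomic, because $H_j$ is.

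Take a general point $y$ of the support of $L'_j$. The derived inverse image of $H_j$ on $X\times\{y\}$ is the tensor product of $L_j$ by a complex of vector spaces with nonzero cohomology. Hence $L_j$ is regular. As a $D$-module, $H_j$ is a direct sum of copies of $L_j$, so every composition factor of $L$ is one of the $L_j$.
\end{proof}

\begin{theo}\label{thm:fibre}
Let $I$ be an ideal of $S$. If $N/NI$ is holonomic, it is regular.
\end{theo}

\begin{proof}
Let $f=(f_1,\dots,f_m)$ generate $I$. The local cohomology $H^i_I(N)$ of the $S$-module $N$ is the direct limit over $k$ of the Koszul cohomology modules $H^i(f_1^k,\dots,f_m^k;N)$. These are holonomic by lemma \ref{lem:AR}. So $H^i_I(N)$ is a union of holonomic $D$-modules.

By lemma \ref{lem:kernel}, $H^i_I(N)$ is a direct summand of $H^i_I(K)$, which is a regular holonomic $D_{X\times X}$-module. Lemma \ref{lem:sub} now shows that $H^i_I(N)$ is a union of regular holonomic $D$-modules.

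The Koszul complex of $f$ is acyclic on any module on which some $f_j$ is invertible. Applying it to the \v Cech complex which computes $H^*_I(N)$, we obtain a spectral sequence of $D$-modules
$$H^p\big(f;H^q_I(N)\big)\Longrightarrow H^{p+q}(f;N).$$
Thus $N/NI=H^m(f;N)$ has a finite filtration whose factors are subquotients of finite sums of the modules $H^q_I(N)$. These factors are holonomic, hence regular.
\end{proof}

\section{Representations of reductive groups}

\subsection{Definitions}

Let $V$ be a finite dimensional rational representation of a connected reductive group $G$. From now on $D$ is the ring of polynomial differential operators on $V$, and $\tau:U(\g)\to D$ is defined by the action on $V$. The ring $D^G$ contains
$$R=\C[V]^G,\qquad S=S(V)^G,\qquad \theta=\sum x_i\partial_i .$$
We denote by $R_+$ and $S_+$ the ideals of elements without constant term. For a two-sided ideal $J$ of finite codimension in $U(\g)$ and an ideal $F$ of $S$, we set
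$$M_{J,F}=D\big/\big(D\tau(J)+DF\big).$$
The module $M_F$ of the introduction corresponds to $J=\g U(\g)$.

As in \cite{Se,La}, we call a $D$-module $M$ \emph{regular holonomic} if the analytic module $M^\an$ is regular holonomic on the complex manifold $V$. If $M$ is regular in the stronger sense of section \ref{sec:one}, we call it \emph{algebraically regular}. The module $D/D(\partial-1)$ on the line shows that this stronger property cannot be expected for nonzero eigenvalues.

The Fourier transformation identifies $D$ with the ring of differential operators on $X=V^*$, and $S$ with $\C[X]^G$. It preserves holonomicity. It identifies the two morphisms $\tau$ up to a character of $\g$, which only changes $J$ into another ideal of the same kind. So section \ref{sec:one} applies to the Fourier transform of $M_{J,F}$ when $J$ is maximal.

Let $B=\gr D=\C[V\times V^*]$, with coordinates $(x,\xi)$. We bigrade $B$ by the degrees in $x$ and in $\xi$. Then $R$ and $S$ are the sums of the components of $B^G$ of bidegrees $(i,0)$ and $(0,j)$ respectively. The Poisson bracket has bidegree $(-1,-1)$. We write $\omega$ for the symplectic form, $H_f$ for the Hamiltonian vector field of $f$, and $\mu:V\times V^*\to\g^*$ for the moment map, whose components are the symbols of the $\tau(a)$.

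Grade $D$ by $\deg x_i=1$ and $\deg\partial_i=-1$. On each homogeneous component, the filtrations by the degree in $\partial$ and by the degree in $x$ differ by a shift. A graded left ideal therefore has the same ideal of symbols for both filtrations, and this ideal is bigraded. In particular $M_{J,S_+}$ and its Fourier transform have the same characteristic variety in $V\times V^*$, and so do $M_{J,0}$ and its Fourier transform.

We put $L=D\tau(J)$ and $\kc=\gr L$, and denote by $C_J$ the zero set of $\kc$. Both $L$ and $\kc$ are stable under $G$, and $\kc^G=\gr(L^G)$ because $G$ is reductive. For each $a\in\g$, the ideal $J$ contains a monic polynomial in $a$. Hence $C_J\subset\mu^{-1}(0)$.

\subsection{The regularity theorem}

\begin{theo}\label{thm:main}
Let $V$ be a representation of a connected reductive group $G$, and $J$ a two-sided ideal of finite codimension in $U(\g)$. The following conditions are equivalent:
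\begin{enumerate}
\item $M_{J,S_+}$ is holonomic;
\item $M_{J,F}$ is regular holonomic for every ideal $F$ of finite codimension in $S$.
\end{enumerate}
When they hold, the modules $M_{J,S_+^k}$ are algebraically regular, and each $M_{J,F}^\an$ is a quotient of a finite sum of copies of $M_{J,S_+^k}^\an$ for some $k$.
\end{theo}

We first treat the eigenvalue zero (lemma \ref{lem:zero}). After recording two properties of $\kc$ (lemma \ref{lem:c}), we prove the geometric statement on which the theorem rests (lemma \ref{lem:finite}). The passage to an arbitrary $F$ is lemma \ref{lem:euler}.

\begin{lemm}\label{lem:zero}
Assume that $J$ is maximal and that $M_{J,S_+}$ is holonomic. Then $C_J\cap\{S_+=0\}$ is isotropic, and $M_{J,S_+^k}$ is algebraically regular for every $k$.
\end{lemm}

\begin{proof}
By theorem \ref{thm:char}, the set $C_J\cap\{S_+=0\}$ is the characteristic variety of $M_{J,S_+}$. This proves the first assertion.

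The left ideal defining $M_{J,S_+}$ is graded, so right multiplication by $\theta$ induces an endomorphism of this module. An endomorphism of a holonomic module satisfies a polynomial equation. Hence $\theta$ acts locally finitely on $M_{J,S_+}$ and on its Fourier transform. The Fourier transform is algebraically regular by theorem \ref{thm:fibre}. By Brylinski's theorem \cite[\S7]{Br}, the Fourier transformation preserves algebraic regularity of holonomic modules on which $\theta$ acts locally finitely. So $M_{J,S_+}$ is algebraically regular.

Finally, $M_{J,S_+^k}$ has a finite filtration whose factors are quotients of finite sums of copies of $M_{J,S_+}$.
\end{proof}

\begin{lemm}\label{lem:c}
Assume that $J$ is maximal.
\begin{enumerate}
\item For $f\in B^G$ we have $\{f,\kc\}\subset\kc$.
\item The algebra $B^G$ has an involution which exchanges the bidegrees $(i,j)$ and $(j,i)$ and preserves $\kc^G$.
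\end{enumerate}
\end{lemm}

\begin{proof}
A bihomogeneous invariant is the symbol of some $P\in D^G$, and $[P,L]\subset L$ since $P$ commutes with $\tau(J)$. This proves (1).

Let $a\mapsto{}^ta$ be a Chevalley anti-involution of $\g$, equal to the identity on a Cartan subalgebra. Every finite dimensional semisimple $\g$-module has a nondegenerate symmetric bilinear form for which ${}^ta$ is the adjoint of $a$. Applied to the simple $U(\g)/J$-module, this gives ${}^tJ=J$.

Choose coordinates on $V$ which are orthonormal for such a form. Let $\iota$ be the anti-involution of $D$ which exchanges $x_i$ and $\partial_i$. Then $\iota(\tau(a))=\tau({}^ta)$. So $\iota$ preserves $D^G$ and sends $D\tau(J)$ onto $\tau(J)D$.

The Reynolds operator $P\mapsto P^\natural$ of $D$ vanishes on $[\tau(\g),D]$. It also vanishes on $[\tau(U(\g)),D]$, by the identity $[P_1P_2,P]=[P_1,P_2P]+[P_2,PP_1]$. Therefore
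$$L^G=(D\tau(J))^\natural=(\tau(J)D)^\natural=\iota(L^G).$$
As $L^G$ is graded, the exchange of $x_i$ and $\xi_i$ preserves its ideal of symbols $\kc^G$.
\end{proof}

\begin{lemm}\label{lem:finite}
Assume that $J$ is maximal and that $M_{J,S_+}$ is holonomic. Then every element of $B^G$ without constant term vanishes on
$$Y_J=C_J\cap\{R_+=0\}\cap\{S_+=0\}.$$
\end{lemm}

\begin{proof}
Suppose the contrary. The restrictions of the invariants to $Y_J$ form the finitely generated bigraded algebra
$$\overline B=B^G\Big/\sqrt{\kc^G+B^GR_++B^GS_+}.$$
Let $\Sigma$ be the set of bidegrees $(i,j)\neq(0,0)$ which occur in $\overline B$. It is not empty, and its elements satisfy $i>0$ and $j>0$. By lemma \ref{lem:c} it is stable under $(i,j)\mapsto(j,i)$. By finite generation, $j/i$ attains its maximum on $\Sigma$, say at $(a,b)$. The symmetry of $\Sigma$ gives $b\ge a$, and if $b=a$ then $\Sigma$ lies on the diagonal.

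Choose an invariant $g$ of bidegree $(a,b)$ and a point $z\in Y_J$ with $g(z)\ne0$. Replacing $z$ by a point in the closure of its orbit, we may assume that $Gz$ is closed. For $f$ of bidegree $(i,j)$ put $\ell(f)=bi-aj$. Then $\ell(g)=0$, and
$$\ell(\{f,f'\})=\ell(f)+\ell(f')-(b-a).$$

Let $\kn$ be the ideal of $B$ generated by $\kc$ and by the bihomogeneous invariants with $\ell<0$. Let $Z$ be its zero set. By the choice of $(a,b)$, these invariants vanish on $Y_J$, so $z\in Z$. Since $S_+\subset\kn$, the variety $Z$ is contained in $C_J\cap\{S_+=0\}$, which is isotropic by lemma \ref{lem:zero}. A subvariety of an isotropic variety is isotropic \cite[Proposition 1.3.30]{CG}, so $Z$ is isotropic.

Let $f$ be a bihomogeneous invariant with $\ell(f)\le b-a$. The formula above and lemma \ref{lem:c} show that $\{f,\kn\}\subset\kn$, so $H_f$ is tangent to $Z$. This applies in particular to $g$. Hence $\{f,g\}=\pm\omega(H_f,H_g)$ vanishes on the smooth part of $Z$, and so on $Z$. We have proved that
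\begin{equation}\label{eq:bracket}
\{f,g\}(z)=0\qquad\text{whenever }\ell(f)\le b-a .
\end{equation}

If $b>a$, take $f=\sum x_i\xi_i$. Then $\ell(f)=b-a$ and $\{f,g\}=\pm(b-a)g$, which contradicts \eqref{eq:bracket}.

Assume now that $b=a$. The differential form whose value at a point $w$ is $\omega(w,\cdot)$ is $G$-invariant. Since $\mu$ vanishes on $Gz$, this form is conormal to $Gz$. If $\mathfrak i$ is the ideal of this closed orbit, the form defines an invariant element of $\mathfrak i/\mathfrak i^2$. As $G$ is reductive, this element lifts to some $f\in\mathfrak i^G$. Then $H_f(z)$ is, up to sign, the radial vector at $z$, and
$$\{f,g\}(z)=\pm2a\,g(z)\ne0 .$$
So $\{f',g\}(z)\neq0$ for some bihomogeneous component $f'$ of $f$. As $\Sigma$ lies on the diagonal, this forces $\ell(\{f',g\})=0$, that is, $\ell(f')=0$. Again we contradict \eqref{eq:bracket}.
\end{proof}

\begin{lemm}\label{lem:euler}
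Let $J$ be any two-sided ideal of finite codimension, and assume that every element of $B^G$ without constant term vanishes on $Y_J$. For each ideal $F$ of finite codimension in $S$, there is an integer $k$ such that $M_{J,F}^\an$ is a quotient of a finite sum of copies of $M_{J,S_+^k}^\an$.
\end{lemm}

\begin{proof}
By the hypothesis and the graded Nakayama lemma, $B^G/\kc^G$ is a finite module over $R\otimes S$. By induction on the order, there are finitely many $P_i\in D^G$ such that $D^G=L^G+\sum RP_iS$.

Let $u$ be the canonical generator of $M=M_{J,F}$. Since $Su$ is finite dimensional, $D^Gu$ is a finite $R$-module. It is stable under $S$ and $\theta$, and is annihilated by $\tau(J)$. Choose generators $u_1,\dots,u_m$ over $R$, and write $\theta u_j=\sum_i a_{ij}u_i$ with $A=(a_{ij})$ a matrix over $R$. For a column $\phi$ of holomorphic functions, put $[\phi]=\sum\phi_iu_i$. Then
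$$\theta[\phi]=[\nabla\phi],\qquad\text{where }\nabla=\theta+A(x).$$

Let $\widehat R$ be the ring of formal power series on $V$ whose homogeneous terms are invariant. Let $\alpha$ be an eigenvalue of $A(0)$. For $k_0$ large, the matrix $k+A(0)-\alpha$ is invertible for all $k\ge k_0$. Then $\nabla-\alpha$ is bijective on the series of order at least $k_0$, which form a subspace of finite codimension in $\widehat R^m$. Consequently the generalized $\alpha$-eigenspace $\Phi_\alpha$ of $\nabla$ in $\widehat R^m$ is finite dimensional, and evaluation at $0$ maps it onto the generalized $\alpha$-eigenspace of $A(0)$.

The elements of $\Phi_\alpha$ are entire functions. Indeed, suppose that $(\nabla-\alpha)\phi=\psi$ with $\psi$ entire, and let $d\geq1$ bound the degree of $A$. The homogeneous components satisfy
$$(k+A(0)-\alpha)\phi_k=\psi_k-\sum_{j=1}^dA_j\phi_{k-j}.$$
For the supremum norm on any fixed ball centered at $0$, and for $k$ large, this gives
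$$\|\phi_k\|\le\tfrac12\Big(\|\psi_k\|+\max_{1\le j\le d}\|\phi_{k-j}\|\Big).$$
So the sequence $\|\phi_k\|$ is bounded on every such ball, and $\phi$ is entire. The claim follows by induction on the power of $\nabla-\alpha$ which annihilates $\phi$.

Let $\CO$ be the sheaf of holomorphic functions on $V$. If a coherent $\CO$-module carries an action of $\theta$ satisfying the Leibniz rule, its annihilator is stable under $\theta$, so its support is a closed cone. Such a module is therefore zero as soon as its stalk at $0$ is zero. Applied to the quotient of $\CO^m$ by the submodule generated by all the $\Phi_\alpha$, this remark shows that the sections $v=[\phi]$, with $\phi\in\Phi_\alpha$, generate $M^\an$. They are annihilated by $\tau(J)$, since the components of $\phi$ are invariant. It remains to show that they are annihilated by a power of $S_+$.

Let $p\in S$ be homogeneous of degree $k$. Let $\km$ be the maximal ideal of $\CO_0$, and let $\CL=\sum\CO_0u_i$. The module $\CL'$ obtained by applying to $\CL$ all operators of order at most $k$ is finite over $\CO_0$. If $\phi'$ is the Taylor polynomial of $\phi$ of degree $n+k$, then $p[\phi']\in D^Gu$ and $p[\phi-\phi']\in\km^n\CL'$. Thus the germ of $pv$ lies in $\CL+\km^n\CL'$ for every $n$. By Krull's intersection theorem it lies in $\CL$.

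Now $pv$ is a generalized eigenvector of $\theta$ for the eigenvalue $\alpha-k$. On the other hand, the eigenvalues of $\theta$ on $\km^j\CL/\km^{j+1}\CL$ have the form $\beta+j$, where $\beta$ is an eigenvalue of $A(0)$. For all large $k$, no $\alpha-k$ has this form with $j\ge0$. The germ of $pv$ then lies in $\bigcap_j\km^j\CL=0$. The remark on supports, applied to the coherent module $\sum_j\CO\,\theta^jpv$, gives $pv=0$ on $V$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
It is clear that (2) implies (1). Assume (1), and let $J_1,\dots,J_p$ be the maximal ideals containing $J$. The modules $M_{J_i,S_+}$ are quotients of $M_{J,S_+}$, so they are holonomic.

For any ideal $F$ of $S$ we have $M_{J,F}=(D/DF)\otimes_{U(\g)}U(\g)/J$. A composition series of $U(\g)/J$ therefore gives a finite filtration of $M_{J,F}$ whose factors are quotients of the modules $M_{J_i,F}$.

Taking $F=S_+^k$, we see from lemma \ref{lem:zero} that $M_{J,S_+^k}$ is algebraically regular. Taking $F=0$, we get $C_J=\bigcup C_{J_i}$, and so $Y_J=\bigcup Y_{J_i}$. By lemma \ref{lem:finite}, the hypothesis of lemma \ref{lem:euler} is satisfied. Hence, for $F$ of finite codimension, $M_{J,F}^\an$ is a quotient of a finite sum of copies of the regular holonomic module $M^\an_{J,S_+^k}$.
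\end{proof}

\subsection{Visible representations and examples}

We call a finitely generated $D$-module \emph{admissible} if $\tau(U(\g))$ and $S$ act locally finitely on it. Such a module is a quotient of a finite sum of modules $M_{J,F}$ with $J$ and $F$ of finite codimension, and these modules are themselves admissible. The admissible modules of \cite{BNS} belong to this class.

\begin{coro}\label{cor:visible}
For a representation $V$ of a connected reductive group, the following conditions are equivalent:
\begin{enumerate}
\item $V$ is visible;
\item every admissible module is holonomic;
\item every admissible module is regular holonomic.
\end{enumerate}
\end{coro}

\begin{proof}
Conditions (2) and (3) are equivalent by theorem \ref{thm:main}. The representation $V^*$ is the twist of $V$ by a Chevalley involution of $G$. So (1) means that the nilpotent cone $\mathbf N=\{S_+=0\}$ of $V^*$ has finitely many orbits.

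If this holds, $\mu^{-1}(0)\cap(V\times\mathbf N)$ is the finite union of the conormal bundles to these orbits. It contains $\Ch(M_{J,S_+})$ for every $J$, so theorem \ref{thm:main} gives (3).

Otherwise, $\mathbf N$ contains a smooth irreducible locally closed $G$-stable subvariety $Z$ in which all orbits have the same dimension $d<\dim Z$. The equivariant module $D_Z/D_Z\tau(\g)$ has a characteristic variety of dimension $2\dim Z-d$, so it is not holonomic. The degree zero part of its direct image in $V^*$ is equivariant and supported in $\mathbf N$. Hence $\g$ and $S$ act locally finitely on its global sections. By Kashiwara's equivalence, its finitely generated submodules cannot all be holonomic. Their Fourier transforms are admissible, so (2) fails.
\end{proof}

The representation attached to a symmetric pair is visible \cite{KR}, so the corollary contains Laurent's theorem. For a given $J$, the hypothesis of theorem \ref{thm:main} is strictly weaker than visibility, as the next example shows. In all three examples $J=\g U(\g)$.

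\begin{exem}
Let $GL_n$, with $n\ge2$, act by left multiplication on the matrices $(x_{ia})$ of size $n\times2$. Here $S=\C$. The matrices of rank one form infinitely many orbits, so the representation is not visible. Put $E_{ij}=\sum_ax_{ia}\partial_{ja}$ and $E'_{ab}=\sum_ix_{ia}\partial_{ib}$. The $E_{ij}$ span $\tau(\g)$, and
$$\sum_{i,j}x_{j1}\partial_{i2}E_{ij}=E'_{12}\Big(\sum_iE_{ii}+n-1\Big).$$
So $E'_{12}$, and likewise $E'_{21}$, annihilates the generator of $M_{S_+}$. This module is therefore also the one attached to $GL_n\times SL_2$, which has three orbits, and it is holonomic.
\end{exem}

\begin{exem}
Holonomicity of a single module $M_F$ does not imply its regularity. The following is a confluent hypergeometric system; the irregularity of such systems is studied in \cite{SW}. Let $\C^*$ act on $\C^3$ through the vector field $3x_1\partial_1+2x_2\partial_2-x_3\partial_3$. Then $S=\C[\partial_1\partial_3^3,\partial_2\partial_3^2]$. Take
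$$F=(\partial_1\partial_3^3-1,\ \partial_2\partial_3^2-1).$$
The zero set of $F$ in $V^*$ is one orbit, so $M_F$ is holonomic. At the point $(0,1,0)$ it has the formal solution
$$\sum_{k,l\ge0}\frac{x_1^k\,x_3^l}{k!\,l!}\ \frac{x_2^{(l-3k)/2}}{\Gamma\big(1+(l-3k)/2\big)} .$$
For $l=0$, $x_2=1$ and $k$ odd, the coefficient of $x_1^k$ has modulus $\Gamma(3k/2)/(\pi\,k!)$, so the series diverges. Formal solutions of a regular holonomic module converge \cite[Chapter VI]{KK}. Hence $M_F$ is not regular.
\end{exem}

\begin{exem}
Theorem \ref{thm:main} fails for groups which are not reductive. Let $\C\rtimes\C^*$ act on $\C^3$ through the vector fields $x_1\partial_0+2x_2\partial_1$ and $x_1\partial_1+2x_2\partial_2$. Then $S=\C[\partial_0]$. In $V^*$, the plane $\xi_0=0$ consists of three orbits, and each plane $\xi_0=c\ne0$ of two. So $M_F$ is holonomic for every $F$ of finite codimension. For $F=(\partial_0-1)$ it has the solution $\exp(x_0-x_1^2/4x_2)$, which does not have moderate growth along $x_2=0$. This module is therefore not regular.
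\end{exem}

\end{document}
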